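\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem*{DefKFS}{K\"othe function space}
\newtheorem*{DefHLP}{Hardy-Littlewood property}
\newtheorem*{DefFP}{Fatou property}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\ig}{\gamma_{-1}}
\newcommand{\eps}{\varepsilon}

\title[The Hardy-Littlewood property and the inverse Gauss measure]
{A resolvent proof of the inverse Gaussian characterizations of the Hardy-Littlewood property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy-Littlewood property, maximal operators, inverse Gauss measure, resolvent}
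\subjclass[2020]{42B25, 46B42}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Betancor, Castro and De Le\'on-Contreras on lattice-valued maximal operators for the inverse Gauss measure. Away from the diagonal, the heat kernel and its time derivative are dominated by a weighted resolvent kernel. One energy estimate gives both the weak type $(1,1)$ and the strong type $(p,p)$ of this majorant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ig$ be the \textit{inverse Gauss measure} on $\Rn$, which we identify with its density $\ig(x):=\pi^{n/2}e^{|x|^2}$. Its natural Laplacian is
$$
\CA f:=-\frac12\Delta f-x\cdot\nabla f=-\frac{1}{2\ig}\operatorname{div}(\ig\nabla f).
$$
The heat semigroup $T_t:=e^{-t\CA}$ acts by $T_tf(x)=\int T_t(x,y)f(y)\,dy$, with
\begin{equation}\label{eq:kernel}
T_t(x,y):=\frac{e^{-nt}}{\pi^{n/2}(1-e^{-2t})^{n/2}}
\exp\Big(-\frac{|x-e^{-t}y|^2}{1-e^{-2t}}\Big),
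\end{equation}
and the Poisson semigroup is
\begin{equation}\label{eq:sub}
P_tf:=\int_0^\infty\varphi\Big(\frac{t}{\sqrt u}\Big)T_uf\,\frac{du}{u},
\qquad \varphi(s):=\frac{s\,e^{-s^2/4}}{2\sqrt\pi}.
\end{equation}

Salogni (\cite{Sa}) proved that $\sup_t|T_tf|$ is of weak type $(1,1)$ for $\ig$. Bruno, Casarino, Ciatti and Sj\"ogren (\cite{BCCS}) extended this to nonsymmetric semigroups, using the method of forbidden zones for small times. Following the Gaussian work of Harboure, Torrea and Viviani (\cite{HTV1}), Betancor, Castro and De Le\'on-Contreras (\cite{BCD}) treated lattice-valued functions and time derivatives of the semigroups. Our purpose is to give a simpler proof of their results. We first fix the terminology.

\begin{DefKFS}
This is a Banach space $X$ of (classes of) locally integrable real functions on a complete $\sigma$-finite measure space $\Omega$, with two properties: it contains the characteristic functions of the sets of finite measure, and a measurable $f$ with $|f|\le|g|$, $g\in X$, belongs to $X$ and has $\|f\|_X\le\|g\|_X$. We put $\|f\|_X:=\infty$ when $f\notin X$.
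\end{DefKFS}

Functions $f:\Rn\to X$ are viewed as functions of $(x,\omega)\in\Rn\times\Omega$. All our operators act in $x$ with $\omega$ fixed, and we omit $\omega$ from the notation. For instance,
$$
\CM f(x):=\sup_{r>0}\frac{1}{|B(x,r)|}\int_{B(x,r)}|f|\,dy,
\qquad
\CM_{\ig}f(x):=\sup_{r>0}\frac{1}{\ig(B(x,r))}\Big|\int_{B(x,r)}f\,d\ig\Big|.
$$

\begin{DefHLP}
For a finite set $J$ of positive rationals, define $\CM_J$ as $\CM$, but with $r\in J$. The space $X$ has this property if the operators $\CM_J$ are uniformly bounded on $L^p_X(\Rn,dx)$ for some $1<p<\infty$.
\end{DefHLP}

\begin{DefFP}
The space $X$ has this property if $\|f_k\|_X\uparrow\|f\|_X$ whenever $0\le f_k\uparrow f$ a.e.
\end{DefFP}

For $\alpha\ge0$ we set
$$
T_{*,\alpha}f:=\sup_{t>0}|t^\alpha\partial_t^\alpha T_tf|,
\qquad
P_{*,\alpha}f:=\sup_{t>0}|t^\alpha\partial_t^\alpha P_tf|.
$$
If $m-1<\alpha<m$ with $m$ an integer, $\partial_t^\alpha$ is the Weyl derivative
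$$
\partial_t^\alpha g(t):=\frac1{\Gamma(m-\alpha)}\int_0^\infty g^{(m)}(t+s)s^{m-\alpha-1}\,ds,
$$
and Euler's beta integral gives, as in \cite[Section 3]{BCD},
\begin{equation}\label{eq:Weyl}
\sup_{t>0}|t^\alpha\partial_t^\alpha g(t)|\le\frac{\Gamma(\alpha)}{\Gamma(m)}\sup_{t>0}|t^mg^{(m)}(t)|.
\end{equation}

If $S$ is one of these maximal operators, its supremum can be restricted to rational parameters. Under the Fatou property, $x\mapsto\|Sf(x)\|_X$ is therefore measurable, and boundedness of $S$ means the corresponding estimate for this function. Note also that $L^p_X(\Rn,\ig)\subset L^1_X(\Rn,dx)$ for $1\le p<\infty$, by H\"older's inequality.

The next three statements are \cite[Theorems 1.1--1.3]{BCD}. The second is the main one.

\begin{Th}\label{Th:balls}
For a K\"othe function space $X$ with the Fatou property, each of the following conditions implies the other two.
\begin{itemize}
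\item[$(a)$] $X$ has the Hardy-Littlewood property.
\item[$(b)$] $\CM_{\ig}:L^1_X(\Rn,\ig)\to L^{1,\infty}_X(\Rn,\ig)$ is bounded.
\item[$(c)$] $\CM_{\ig}f(x)\in X$ for a.e. $x$, whenever $f\in L^1_X(\Rn,\ig)$.
\end{itemize}
\end{Th}

\begin{Th}\label{Th:heat}
Given a K\"othe function space $X$ with the Fatou property and $1<p<\infty$, consider the conditions
\begin{itemize}
\item[$(a)$] $X$ has the Hardy-Littlewood property;
\item[$(b_\alpha)$] $T_{*,\alpha}$ is bounded on $L^p_X(\Rn,\ig)$;
\item[$(c_\alpha)$] $T_{*,\alpha}:L^1_X(\Rn,\ig)\to L^{1,\infty}_X(\Rn,\ig)$ is bounded;
\item[$(d_\alpha)$] $T_{*,\alpha}f(x)\in X$ for a.e. $x$, whenever $f\in L^p_X(\Rn,\ig)$;
\item[$(e_\alpha)$] $T_{*,\alpha}f(x)\in X$ for a.e. $x$, whenever $f\in L^1_X(\Rn,\ig)$.
\end{itemize}
For every $\alpha\in[0,1]$, $(a)$ implies the other four. For $\alpha=0$ all five are equivalent.
\end{Th}

\begin{Th}\label{Th:Poisson}
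Theorem \ref{Th:heat} holds with $P_{*,\alpha}$ in place of $T_{*,\alpha}$, and with $\alpha\in[0,\infty)$ in place of $\alpha\in[0,1]$.
\end{Th}

The hardest assertion is $(a)\Rightarrow(c_1)$. In \cite{BCD} the kernel $t\partial_tT_t(x,y)$ is compared term by term with its Euclidean counterpart near the diagonal. Away from the diagonal, a case analysis on the position of $y$ relative to $x$ reduces it to four model kernels, whose weak type is taken from Bruno and Sj\"ogren (\cite[Lemmas 4.1--4.4]{BrSj}). The last of those lemmas rests in turn on a result of Li and Sj\"ogren (\cite{LiSj}). Separate arguments handle $p>1$ and $\alpha=0$.

We keep the distinction between a local and a global part, which goes back to Muckenhoupt (\cite{Mu}), but we need none of those estimates. Put
$$
V(x):=4+|x|^2,\qquad R_\eps g:=\int_0^\infty e^{\eps t}\,T_t(Vg)\,dt,\quad \eps>0,
$$
so that formally $R_\eps g=(\CA-\eps)^{-1}(Vg)$. We prove the pointwise inequality
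$$
T_{*,\alpha}f\le C\big(\CM_{loc}f+R_\eps|f|\big),\qquad 0\le\alpha\le1,
$$
where $\CM_{loc}$ is a localized version of $\CM$. It comes from lower bounds for the first two time derivatives of \eqref{eq:kernel}. We never estimate the kernel of $R_\eps$. Instead, we test the equation $(\CA-\eps)u=Vg$ against $\min\{u,\lambda\}^{p-1}/V$, which gives the weak and the strong type at once. These two steps form Section \ref{sec:heat}.

The tools are classical. The bound for the first derivative is a differential Harnack inequality of the kind introduced by Li and Yau (\cite{LY}). Testing with truncations is Stampacchia's method (\cite{St}), and Gr\"uter and Widman (\cite{GW}) used it to get weak type bounds for Green functions. Energy methods based on obstacle problems have recently given the weak type $(1,1)$ of Riesz transforms in related settings (\cite{GM,Muk}). What we have not found in the literature is the domination of $T_{*,\alpha}$ by a weighted resolvent.

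For the converse implications we use the following Euclidean criterion. It is a version of a known result (see \cite[Proposition 4.12]{HTV1}, which plays the same role in \cite{BCD}). To keep the paper self-contained we prove it by the good-$\lambda$ method of Burkholder and Gundy (\cite{BG}).

\begin{Th}\label{Th:Euclid}
Let $X$ be a K\"othe function space with the Fatou property, $1\le q<\infty$ and $B:=B(0,1)$. Suppose that, for every $0\le f\in L^q_X(\Rn,dx)$ vanishing outside $B$,
$$
\sup_{0<r\le1/4}r^{-n}\int_{B(x,r)}f\,dy\in X\quad\text{for a.e. }x\in B.
$$
Then $X$ has the Hardy-Littlewood property.
\end{Th}

Apart from textbook real analysis, we quote just one result, which concerns Lebesgue measure only (\cite[Theorem 1.7]{GCMT}): \textit{if a K\"othe function space $X$ has the Fatou and Hardy-Littlewood properties, then $\CM$ is bounded on $L^p_X(\Rn,dx)$ for all $1<p<\infty$, and from $L^1_X(\Rn,dx)$ into $L^{1,\infty}_X(\Rn,dx)$.}

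From now on $X$ is a K\"othe function space with the Fatou property. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $n$, $X$ and the parameters $p,q,\alpha,\eps$. If also $b\lesssim a$, we write $a\approx b$.

\section{Proof of Theorem \ref{Th:balls}}

As \textit{local region} we take
$$
N:=\big\{(x,y)\in\Rn\times\Rn:\ \big||x|^2-|y|^2\big|\le3\big\}.
$$
Since $\big||x|^2-|y|^2\big|\le2|y||x-y|+|x-y|^2$ and $N$ is symmetric,
\begin{equation}\label{eq:N}
(x,y)\in N\quad\text{if}\quad|x-y|\le V(y)^{-1/2}\quad\text{or}\quad|x-y|\le V(x)^{-1/2}.
\end{equation}
With the shells $S_j:=\{j\le|x|^2<j+1\}$ and $S_j^*:=\{j-3\le|x|^2<j+4\}$ we define
$$
\CM_{loc}f:=\sum_{j=0}^\infty\chi_{S_j}\,\CM(f\chi_{S_j^*}),
\qquad\text{so that}\qquad
\CM\big(f\chi_N(x,\cdot)\big)(x)\le\CM_{loc}f(x).
$$

\begin{Lem}\label{Lem:loc}
If $X$ has the Hardy-Littlewood property, then $\CM_{loc}$ is bounded on $L^p_X(\Rn,\ig)$, $1<p<\infty$, and from $L^1_X(\Rn,\ig)$ into $L^{1,\infty}_X(\Rn,\ig)$.
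\end{Lem}

\begin{proof}
We have $\ig\approx e^j$ on $S_j^*$, and no point lies in more than seven of these sets. Hence
$$
\ig\{\|\CM_{loc}f\|_X>\lambda\}
\lesssim\sum_je^j\big|\{\|\CM(f\chi_{S_j^*})\|_X>\lambda\}\big|
\lesssim\sum_j\frac{e^j}{\lambda}\int_{S_j^*}\|f\|_X\,dx
\lesssim\frac1\lambda\int\|f\|_X\,d\ig.
$$
The same summation applies to $\int\|\CM_{loc}f\|_X^p\,d\ig$.
\end{proof}

The rest of this section is not needed for Theorem \ref{Th:heat}. It follows the plan of \cite[Section 2]{BCD}, which comes from \cite{HTV2}, with a shorter estimate for the measure of a ball.

\begin{proof}[Proof of Theorem \ref{Th:balls}]
$(a)\Rightarrow(b)$. Let $m:=\sqrt V$. Fix $x=|x|\theta$ with $|\theta|=1$, and put $\rho:=1/m(x)$. If $d\ge\rho$, then $B(x,d)$ contains $B(x+(d-\rho)\theta,\rho)$. For $z$ in the latter ball we have $s:=(z-x)\cdot\theta\ge d-2\rho$. As $m(x)\le2(1+|x|)\le4m(x)$,
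$$
|z|^2\ge(|x|+s)^2\ge|x|^2+2(1+|x|)s-1\ge|x|^2+m(x)d-9.
$$
Thus $\ig(B(x,d))\gtrsim m(x)^{-n}e^{|x|^2+m(x)d}$. Now split the integral over $B(x,r)$ in the definition of $\CM_{\ig}$. Where $|x-y|<\rho$ we use \eqref{eq:N}, and elsewhere we use the last estimate with $d=|x-y|<r$. This gives
$$
\CM_{\ig}f(x)\lesssim\CM_{loc}f(x)+e^{-|x|^2}\int Q(x,y)|f(y)|\,d\ig(y),
\qquad Q(x,y):=m(x)^ne^{-m(x)|x-y|}.
$$
If $|x-y|\le m(x)/2$, then $m(x)\approx m(y)$, because $m$ is $1$-Lipschitz. Otherwise $Q(x,y)\le m(x)^ne^{-m(x)^2/2}$. Therefore $\sup_y\int Q(x,y)\,dx<\infty$, and the second term is bounded on $L^1_X(\Rn,\ig)$. Lemma \ref{Lem:loc} takes care of the first.

$(b)\Rightarrow(c)$ is immediate. $(c)\Rightarrow(a)$ follows from Theorem \ref{Th:Euclid}, since $\ig\approx1$ on $B(0,2)$.
\end{proof}

\section{Proof of Theorem \ref{Th:Euclid}}

\textbf{Step 1.} \textit{For every $\delta>0$ there is $\eta>0$ such that, for all balls $D$, all $\lambda>0$ and all $f$,}
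\begin{equation}\label{eq:meas}
\frac1{|D|}\int_D\|f\|_X^q\,dx\le(\eta\lambda)^q
\quad\Longrightarrow\quad
\big|\{x\in D:\|\CM(f\chi_D)(x)\|_X>\lambda\}\big|\le\delta|D|.
\end{equation}
By translation, dilation and homogeneity we may take $D=B$ and $\lambda=1$. If the claim fails, there are $f_j\ge0$ vanishing outside $B$, with $\|f_j\|_{L^q_X}\le4^{-j}$, such that $\|\CM f_j\|_X>1$ on a set $E_j\subset B$ with $|E_j|>\delta|B|$. Then $f:=\sum_j2^jf_j$ belongs to $L^q_X(\Rn,dx)$, and $\|\CM f\|_X=\infty$ on $\limsup_jE_j$, a set of measure at least $\delta|B|$. This contradicts the hypothesis, since the radii $r>1/4$ contribute at most $C\int f\,dy\in X$ to $\CM f$.

\medskip
\textbf{Step 2.} Let $f$ be a simple $X$-valued function with bounded support, and put
$$
F:=\|\CM f\|_X,\qquad G:=\big(\CM(\|f\|_X^q)\big)^{1/q}.
$$
Writing $f=\sum_ka_k\chi_{A_k}$, we see that $F\le\sum_k\|a_k\|_X\CM\chi_{A_k}\le C_f(1+|x|)^{-n}$. By the Fatou property, $F=\sup_J\|\CM_Jf\|_X$ is a supremum of continuous functions. Hence $U:=\{F>\lambda\}$ is bounded and open for each $\lambda>0$.

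Vitali's lemma gives disjoint balls $B_i=B(z_i,r_i)\subset U$, with $r_i=\operatorname{dist}(z_i,U^c)$, such that the balls $5B_i$ cover $U$. Choose $z_i^*\notin U$ with $|z_i^*-z_i|=r_i$. For $x\in5B_i$, the ball $B(x,r)$ lies in $6B_i$ if $r\le r_i$, and in $B(z_i^*,7r)$ otherwise. So $\CM f(x)\le\CM(f\chi_{6B_i})(x)+7^n\CM f(z_i^*)$, and
$$
F(x)\le\|\CM(f\chi_{6B_i})(x)\|_X+7^n\lambda,\qquad x\in5B_i.
$$
If $G\le2^{-n}\eta\lambda$ at some point of $5B_i$, then \eqref{eq:meas} applies to $D=6B_i$. Summing over these $i$, we get, with $L:=7^n+1$,
$$
|\{F>L\lambda\}|\le6^n\delta\,|\{F>\lambda\}|+|\{G>2^{-n}\eta\lambda\}|.
$$
Choose $\delta$ with $6^n\delta=L^{-2q}/2$ and integrate against $\lambda^{2q-1}d\lambda$. Since $\|F\|_{2q}<\infty$, we obtain $\|F\|_{2q}\lesssim\|G\|_{2q}$, and $\|G\|_{2q}\lesssim\|f\|_{L^{2q}_X}$ by the scalar maximal theorem. Each $\CM_J$ is continuous on $L^{2q}_X(\Rn,dx)$, so by density the $\CM_J$ are uniformly bounded there.
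\qed

\section{Proof of Theorem \ref{Th:heat}}\label{sec:heat}

We dominate $T_{*,\alpha}$ in Section \ref{sub:dom}, estimate the majorant in Section \ref{sub:R}, and conclude in Section \ref{sub:end}.

\subsection{A pointwise estimate for $T_{*,\alpha}$}\label{sub:dom}

\begin{Prop}\label{Prop:dom}
Let $\eps>0$ and $\alpha\in[0,1]$. For every $f\in L^1_X(\Rn,dx)$,
$$
T_{*,\alpha}f\lesssim\CM_{loc}f+R_\eps|f|.
$$
\end{Prop}

In this subsection we fix $x,y\in\Rn$ and abbreviate
$$
K(t):=T_t(x,y),\qquad d:=|x-y|,\qquad V:=V(y),\qquad R:=V\int_0^\infty e^{\eps t}K(t)\,dt.
$$
Thus $R$ is the kernel of $R_\eps$ at $(x,y)$. No constant below depends on $x$ or $y$.

\begin{Lem}\label{Lem:K}
For all $t>0$,
\begin{equation}\label{eq:diff}
K'(t)\ge-C\Big(V+\frac1t\Big)K(t),
\qquad
tK''(t)\ge-C(1+t)\Big(V+\frac1t\Big)K(t).
\end{equation}
For $0<t\le1/V$,
\begin{equation}\label{eq:gauss}
K(t)\gtrsim t^{-n/2}e^{-2d^2/t},
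\qquad
K(t)+t|K'(t)|\lesssim t^{-n/2}e^{-d^2/(8t)}.
\end{equation}
\end{Lem}

\begin{proof}
Put $\kappa:=\coth t\in[1,1+1/t]$ and $\xi:=(x-y\cosh t)/\sinh t$. Since
$$
\frac{|x-e^{-t}y|^2}{1-e^{-2t}}=\frac{|x|^2-|y|^2}{2}+\frac{|x|^2+|y|^2}{2}\,\kappa-\frac{x\cdot y}{\sinh t},
$$
differentiation in $t$ gives
\begin{equation}\label{eq:ell}
\ell:=\frac{K'}{K}=\frac12\big(|\xi|^2-|y|^2-n-n\kappa\big),
\qquad \xi'=-\kappa\xi-y.
\end{equation}
Dropping $|\xi|^2$ proves the first inequality in \eqref{eq:diff}. Next, as $\kappa'<0$ and $\kappa\ge1$,
$$
\ell'\ge-\kappa|\xi|^2-\xi\cdot y\ge-\kappa\big(2|\xi|^2+|y|^2\big)\ge-\kappa\big(4\ell+3|y|^2+4n\kappa\big).
$$
Because $\ell^2-4\kappa\ell\ge-4\kappa^2$, it follows that
$$
\frac{K''}{K}=\ell^2+\ell'\ge-\kappa\big(3|y|^2+4(n+1)\kappa\big),
$$
which proves the second.

Now let $t\le1/V\le1/4$. Then $t\le1-e^{-2t}\le2t$, and $|x-e^{-t}y|$ differs from $d$ by at most $t|y|\le\sqrt t$. So $d^2/2-t\le|x-e^{-t}y|^2\le2d^2+2t$, and
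$$
t^{-n/2}e^{-2d^2/t}\lesssim K(t)\lesssim t^{-n/2}e^{-d^2/(4t)}.
$$
Also $|\xi|\le d/t+|y|$, whence $t|\ell|\lesssim1+d^2/t$ by \eqref{eq:ell}. This gives \eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:dom}]
We claim that
\begin{equation}\label{eq:dom}
K(t)+t|K'(t)|\lesssim\chi_N(x,y)\,t^{-n/2}e^{-d^2/(8t)}+R,\qquad t>0.
\end{equation}

On $[1/(64V),\infty)$ we have $(\log K)'\ge-CV$ by \eqref{eq:diff}. For $t$ in this range, $K(\tau)\gtrsim K(t)$ when $t\le\tau\le t+1/V$, and so
\begin{equation}\label{eq:zero}
K(t)\lesssim V\int_t^{t+1/V}K(\tau)\,d\tau\le R,\qquad t\ge\frac1{64V}.
\end{equation}

Suppose that $t\ge1/(32V)$. Choose $s\in\{t/2,3t/2\}$ so that $(s-t)K'(t)=t|K'(t)|/2$. For $\tau$ between $s$ and $t$ we have $|s-\tau|\le\tau$ and $1/\tau\le64V$. Taylor's formula, \eqref{eq:diff} and \eqref{eq:zero} then yield
$$
\frac t2|K'(t)|=K(s)-K(t)-\int_t^s(s-\tau)K''(\tau)\,d\tau
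\le K(s)+CV\int_{t/2}^{3t/2}(1+\tau)K(\tau)\,d\tau\lesssim R,
$$
since $1+\tau\lesssim e^{\eps\tau}$. Thus \eqref{eq:dom} holds for these $t$.

Suppose that $t<1/(32V)$. If $(x,y)\in N$, then \eqref{eq:dom} is contained in \eqref{eq:gauss}. If not, then $d>V^{-1/2}$ by \eqref{eq:N}, and \eqref{eq:gauss} and \eqref{eq:zero} give
$$
K(t)+t|K'(t)|\lesssim d^{-n}e^{-d^2/(16t)}\le V^{n/2}e^{-2Vd^2}\lesssim K(1/V)\lesssim R.
$$
The claim is proved.

For fixed $x$, the kernels $T_t(x,y)$ and $\partial_tT_t(x,y)$ are bounded in $y$, locally uniformly in $t>0$. So $T_tf(x)$ can be differentiated under the integral sign. Integrate \eqref{eq:dom} against $|f(y)|\,dy$, and recall that Gaussian averages are dominated by $\CM$. This proves the proposition for $\alpha=0$ and $\alpha=1$. For $0<\alpha<1$ apply \eqref{eq:Weyl}.
\end{proof}

\subsection{$L^p$-boundedness properties for $R_\eps$}\label{sub:R}

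Here all functions are scalar.

\begin{Prop}\label{Prop:R}
Let $1<p<\infty$ and $\eps:=1/(4p)$. Then $R_\eps$ is bounded on $L^p(\Rn,\ig)$, and from $L^1(\Rn,\ig)$ into $L^{1,\infty}(\Rn,\ig)$.
\end{Prop}

\begin{proof}
The kernel of $R_\eps$ is positive. By density and Fatou's lemma, it suffices to estimate $u:=R_\eps g$ for $0\le g\in C_c^\infty(\Rn)$, $g\not\equiv0$. With $\psi:=e^{|\cdot|^2}Vg$, a change of variables in \eqref{eq:kernel} gives
$$
T_t(Vg)(x)=\pi^{-n/2}e^{-nt}e^{-|x|^2}\int\psi\big(e^{-t}x+\sqrt{1-e^{-2t}}\,z\big)e^{-|z|^2}\,dz.
$$
As $\eps<n$, the function $e^{|x|^2}u$ is positive, smooth, and bounded together with each of its derivatives. Integrating $\partial_t\big(e^{\eps t}T_t(Vg)\big)=-(\CA-\eps)e^{\eps t}T_t(Vg)$ over $t>0$, we get
\begin{equation}\label{eq:pde}
\CA u-\eps u=Vg.
\end{equation}

Fix $\lambda>0$ and let $w:=\min\{u,\lambda\}$. We shall prove that
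\begin{equation}\label{eq:energy}
\int w^p\,d\ig\le\frac{32p^2}{p-1}\int g\,w^{p-1}\,d\ig.
\end{equation}
This contains both assertions. Indeed, it implies $\lambda^p\ig\{u>\lambda\}\lesssim\lambda^{p-1}\|g\|_{L^1(\ig)}$. And for $\lambda\ge\|u\|_\infty$ we have $w=u$, so H\"older's inequality gives $\|u\|_{L^p(\ig)}\lesssim\|g\|_{L^p(\ig)}$.

The weight $h:=1/V$ satisfies $h\le1/4$ and $(1+|x|^2)h\ge1/4$. Hence
\begin{equation}\label{eq:h}
\CA h=\big(n+2|x|^2-4|x|^2h\big)h^2\ge\frac h4,
\qquad
\frac{\operatorname{div}(xh\ig)}{\ig}=\big(n+2|x|^2-2|x|^2h\big)h\ge\frac14.
\end{equation}
Put
$$
E:=\int h\,w^{p-2}|\nabla w|^2\,d\ig,
\qquad
\Phi:=\int_0^u\min\{s,\lambda\}^{p-1}\,ds.
$$
Then $\nabla\Phi=w^{p-1}\nabla u$. Also $\Phi\ge uw^{p-1}/p$, because $\min\{s,\lambda\}\ge sw/u$ for $0\le s\le u$.

The integrations by parts below are performed on balls $B(0,r)$, with $r\to\infty$. The functions involved are locally Lipschitz, since $u>0$. The boundary terms, and all integrands except the nonnegative one of $E$, are bounded by a polynomial times $e^{-(p-1)|x|^2}$, the density $\ig$ included. So the passage to the limit is legitimate, and it shows that $E<\infty$.

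Multiply \eqref{eq:pde} by $hw^{p-1}$ and integrate by parts twice:
\begin{align*}
\int g\,w^{p-1}\,d\ig
&=\frac{p-1}2E+\frac12\int\nabla\Phi\cdot\nabla h\,d\ig-\eps\int h\,u\,w^{p-1}\,d\ig\\
&=\frac{p-1}2E+\int\big(\Phi\,\CA h-\eps\,h\,u\,w^{p-1}\big)\,d\ig
\ \ge\ \frac{p-1}2E.
\end{align*}
The last step uses the first inequality in \eqref{eq:h} and the choice of $\eps$. The second inequality in \eqref{eq:h}, the Cauchy-Schwarz inequality and $|x|^2h\le1$ give a Hardy inequality:
$$
\frac14\int w^p\,d\ig\le\int w^p\operatorname{div}(xh\ig)\,dx
=-p\int h\,w^{p-1}\,x\cdot\nabla w\,d\ig
\le p\Big(\int w^p\,d\ig\Big)^{1/2}E^{1/2}.
$$
Thus $\int w^p\,d\ig\le16p^2E$, and \eqref{eq:energy} follows.
\end{proof}

\subsection{Proof of Theorem \ref{Th:heat}}\label{sub:end}

Assume $(a)$, and let $\alpha\in[0,1]$ and $\eps:=1/(4p)$. By Proposition \ref{Prop:dom} and the triangle inequality for Bochner integrals,
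$$
\|T_{*,\alpha}f(x)\|_X\lesssim\|\CM_{loc}f(x)\|_X+R_\eps(\|f\|_X)(x).
$$
Lemma \ref{Lem:loc} and Proposition \ref{Prop:R} now give $(b_\alpha)$ and $(c_\alpha)$. Functions in $L^p$ or $L^{1,\infty}$ are finite a.e., so $(b_\alpha)\Rightarrow(d_\alpha)$ and $(c_\alpha)\Rightarrow(e_\alpha)$.

Conversely, let $f\ge0$ vanish outside $B(0,1)$. Since $V\le5$ on this ball, the lower bound in \eqref{eq:gauss} shows that
\begin{equation}\label{eq:lower}
r^{-n}\int_{B(x,r)}f\,dy\lesssim T_tf(x),\qquad 0<r\le1/4,\quad r^2\le t\le2r^2.
\end{equation}
Hence $(d_0)$ implies the hypothesis of Theorem \ref{Th:Euclid} with $q=p$, and $(e_0)$ implies it with $q=1$. In both cases $(a)$ follows.
\qed

\section{Proof of Theorem \ref{Th:Poisson}}

For each integer $m\ge0$, the function $\varphi_m(s):=s^m\varphi^{(m)}(s)$ satisfies $|\varphi_m(s)|\le C_m\,s\,e^{-s^2/8}$. Wherever $T_{*,0}f$ is finite we may therefore differentiate \eqref{eq:sub} under the integral sign, and we find
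$$
|t^m\partial_t^mP_tf|=\Big|\int_0^\infty\varphi_m\Big(\frac t{\sqrt u}\Big)T_uf\,\frac{du}u\Big|
\le2\,T_{*,0}f\int_0^\infty|\varphi_m(s)|\,\frac{ds}s.
$$
With \eqref{eq:Weyl}, this gives $P_{*,\alpha}f\lesssim T_{*,0}f$ for every $\alpha\ge0$. By Theorem \ref{Th:heat}, $(a)$ implies $(b_\alpha)$ and $(c_\alpha)$. As before, these imply $(d_\alpha)$ and $(e_\alpha)$, respectively.

Finally, let $f\ge0$ vanish outside $B(0,1)$ and let $0<r\le1/4$. Keeping only the range $r^2\le u\le2r^2$ in \eqref{eq:sub} and using \eqref{eq:lower}, we get $r^{-n}\int_{B(x,r)}f\,dy\lesssim P_rf(x)$. By Theorem \ref{Th:Euclid}, each of $(d_0)$ and $(e_0)$ implies $(a)$.
\qed

\end{document}
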